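\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\pd}{\partial}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Uloc}{\mathcal{U}_{\mathrm{loc}}}
\newcommand{\Wloc}{\mathcal{W}_{\mathrm{loc}}}
\newcommand{\hDan}{h_{(\mathbf{0,1})}(\mathcal{D}_0)}
\newcommand{\hDhat}{h_{(\mathbf{0,1})}(\hat D)}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Exp}{Exp}

\title[Local Gr\"obner fan by linear algebra]{Local Gr\"obner fan: a proof by linear algebra}
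\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bahloul and Takayama proved that the closed Gr\"obner cones of an ideal of
power series, or of a homogeneous ideal of homogenized differential
operators, form a rational polyhedral fan. The coefficients may be formal or
convergent. We give a short proof of the whole theorem, including the
finiteness of the fan and the weights on the boundary. Gaussian elimination
at generic weights takes the place of division theorems, standard bases and
Newton polyhedra. The algebraic prerequisites are Dickson's lemma and
Krull's intersection theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Mora and Robbiano \cite{MR} attached to a polynomial ideal a decomposition of
the space of weights into cones on which the initial ideal is constant. For a
homogeneous ideal the closures of these cones form a polyhedral fan
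\cite{St}, and the same holds in the homogenized Weyl algebra
\cite{ACG00,SST}. For homogenized differential operators with analytic
coefficients, Assi, Castro-Jim\'enez and Granger \cite{ACG01} showed that the
cones are convex, polyhedral and finite in number. Bahloul and Takayama
\cite{BT} then established the fan property, both for these operators and for
power series.

Their proof attaches a reduced standard basis to every weight. This calls for
a monomial order to break ties, for a division theorem in each associated
graded ring and, in the analytic case, for the convergence of quotients and
remainders. How much of this does the fan itself require? We shall see that
it is enough to regard the ideal as a vector space and to put it in reduced
row echelon form at generic weights.

The ideal $I=(y^2-x^3)$ of $\K[[x,y]]$, whose fan is drawn in \cite{BT}, shows
the mechanism. Give $x,y$ weights $u_1,u_2$ with $3u_1<2u_2<0$ and list the
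monomials from heavy to light. The reduced echelon form of $I$ has the rows
\[
x^ay^{2q+r}-x^{a+3q}y^r\qquad(a\ge0,\ q\ge1,\ r\in\{0,1\}),
\]
with the pivot written first. The nonpositive weights for which each pivot
has maximal weight in its row form the cone $3u_1\le 2u_2\le0$. At any point
of this closed cone, the echelon form of the initial ideal is obtained by
erasing the entries that are lighter than their pivot. Which entries survive
depends only on the open face containing the point, and the four open faces
are Gr\"obner cones.

We shall prove that every ideal behaves in this way and that finitely many
echelon forms cover all the weights. The two conditions below then follow in
a few lines.

\begin{defin}
A finite set of closed rational polyhedral cones is a \emph{rational
polyhedral fan} if
\begin{itemize}
\item[1.] it contains all the faces of each of its members;
\item[2.] any two of its members meet along a common face.
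\end{itemize}
\end{defin}

\section{Notation and statement of the results}

Let $\K$ be a field and $x=(x_1,\dots,x_n)$. We write $\OO$ for either
$\hat O=\K[[x]]$ (the \emph{formal} case) or $\OO_0=\C\{x\}$ (the
\emph{analytic} case, where $\K=\C$). One notation will serve for the two
following situations. Each consists of a ring $R$, a set $M$ of exponents and
a cone $W$ of weights.
\begin{itemize}
\item \emph{Power series.} Here $R=\OO$, $M=\N^n$ and
$W=\Uloc=\{u\in\R^n\mid u_i\le0\}$. For $m=\alpha\in M$ and $w=u\in W$, put
$z^m=x^\alpha$, $\deg m=0$ and $w\cdot m=u\cdot\alpha$.
\item \emph{Differential operators.} Here $R$ is $\hDhat$ or $\hDan$. It is
generated over $\OO$ by commuting elements $\pd_1,\dots,\pd_n$ and a central
element $h$, with $\pd_ic=c\,\pd_i+\frac{\pd c}{\pd x_i}h$ for $c\in\OO$. We
take $M=\N^{2n+1}$ and
\[
W=\Wloc=\{(u,v)\in\R^{2n}\mid u_i\le0,\ u_i+v_i\ge0\}.
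\]
For $m=(\alpha,\beta,l)$ and $w=(u,v)$, put $z^m=x^\alpha\pd^\beta h^l$,
$\deg m=|\beta|+l$ and $w\cdot m=u\cdot\alpha+v\cdot\beta$.
\end{itemize}

Every $f\in R$ is uniquely written $f=\sum f_mz^m$ with $f_m\in\K$, and
$\Supp(f)=\{m\mid f_m\ne0\}$ is the set of its exponents. For $S\subset M$,
let $S_d$ be the set of elements of $S$ of degree $d$. The elements of $R$
supported in $M_d$ are called homogeneous of degree $d$. They form a free
left $\OO$-module $R_d$ of finite rank, and $R=\bigoplus R_d$. Throughout,
$I=\bigoplus I_d$ is a homogeneous left ideal. For power series $R=R_0$, so
$I$ is an arbitrary ideal.

By Dickson's lemma, every $S\subset M$ has a finite set $\Min(S)$ of minimal
elements for the componentwise order. Call $J\subset M$ \emph{stable} if
$J+M=J$. The same lemma shows that increasing chains of stable sets are
stationary. Write $\Min(f)$ for $\Min(\Supp(f))$. Two comparable exponents of
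the same degree differ only in $\alpha$, and the $u_i$ are nonpositive. Hence,
for $0\ne f\in R_d$ and $w\in W$,
\begin{equation}\label{eq:min}
\text{$m\mapsto w\cdot m$ has a maximum on $\Supp(f)$, attained in $\Min(f)$.}
\end{equation}

So every nonzero $f\in R$ has an order
$\ord^w(f)=\max\{w\cdot m\mid f_m\neq0\}$. Its initial form $\ini_w(f)$ is the
sum of its terms of this weight. The order filters $R$. As usual, we identify
the piece of weight $a$ of $\gr^w(R)$ with the space of elements of $R$ whose
terms all have weight $a$. (A convergent series remains convergent when terms
are deleted.) As a vector space, $\gr^w(R)$ then consists of the elements of
$R$ involving finitely many weights, that is, those which are polynomial in
the $x_i$ with $u_i<0$. The initial ideal $\ini_w(I)\subset\gr^w(R)$ is the
graded ideal of the induced filtration on $I$, namely the linear span of the
initial forms of the nonzero elements of $I$. Defining $\ini_w(I_d)$ in the
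same way, we have $\ini_w(I)=\bigoplus_d\ini_w(I_d)$.

Let $\supp(w)$ be the set of defining inequalities of $W$ that are strict at
$w$. It determines $\gr^w(R)$, and its level sets are the strata of
\cite{BT}. The \emph{Gr\"obner cone} of $w$ is
\[
C_I[w]=\{w'\in W\mid \supp(w')=\supp(w)\text{ and }\ini_{w'}(I)=\ini_w(I)\}.
\]
The Gr\"obner cones make up the open Gr\"obner fan $\E(I,W)$, and their
closures make up the closed Gr\"obner fan $\bar\E(I,W)$.

A sequence in $R_d$ \emph{tends to} $f$ if each of its coefficients is
eventually equal to the corresponding coefficient of $f$. This is the
$(x)$-adic topology. Besides Dickson's lemma, we quote only the following
classical facts.
\begin{itemize}
\item[(K)] \emph{Every $\OO$-submodule of $R_d$ is closed in $R_d$.} This is
Krull's intersection theorem for the Noetherian local ring $\OO$
\cite[Th.~8.10]{Mat}.
\item[(P)] \emph{A polyhedral cone $\sigma$ is the disjoint union of its open
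faces (the relative interiors of its faces), and a face of a face is a face.
Given a finite system of linear inequalities defining $\sigma$, two points of
$\sigma$ lie in the same open face if and only if the same inequalities are
equalities at both. A face containing a relative interior point of a convex
subset of $\sigma$ contains that subset.} See \cite[\S\S18--19]{Ro}.
\end{itemize}
The criterion in (P) remains true if we add to the system any family of
linear inequalities valid on $\sigma$, since each of them is an equality
precisely on a face.

\medskip
Here is what we prove.
\begin{itemize}
\item[(A)] $\bar\E(I,\Uloc)$ is a rational polyhedral fan for every ideal $I$
of $\hat O$ or of $\OO_0$.
\item[(B)] $\bar\E(I,\Wloc)$ is a rational polyhedral fan for every
homogeneous left ideal $I$ of $\hDhat$ or of $\hDan$.
\end{itemize}
These are the results (A) and (B) of \cite{BT}. Section~\ref{sec:formal}
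proves both in the formal case, and Section~\ref{sec:an} deduces the analytic
case.

\medskip
\noindent\textbf{Note.}
\begin{itemize}
\item The proof in \cite{BT} uses formal and convergent division theorems,
among them \cite[Th.~7]{ACG01}, and extends them to the rings $\gr^w(R)$. It
also uses Robbiano's description of monomial orders, Buchberger's criterion
and Minkowski sums of Newton polyhedra, and it takes finiteness in (B) from
\cite[Th.~4]{ACG01}. None of these is used below. Later work of
Popescu-Pampu and Stepanov \cite{PS} on formal toric rings, and of Markwig
and Ren \cite{MRen} on rings with one local variable, also proceeds through
standard bases.
\item The link between Gr\"obner bases and Gaussian elimination is classical
\cite{La}. For homogeneous polynomial ideals, linear algebra in the
finite-dimensional graded pieces underlies the state polytope of Bayer and
Morrison \cite{BM} and the construction of the Gr\"obner complex in
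\cite{Mac}. We apply this point of view to the infinite-dimensional spaces
$I_d$.
\item The rows of our echelon form with minimal pivots make up the reduced
standard basis. The gain comes from keeping all the rows. An element $f$ of
$I_d$ is then a combination of rows whose multipliers are coefficients of $f$
itself. This single expansion serves for all the weights of a closed cone,
including those with ties or with some $u_i=0$.
\item Three steps follow \cite{St}. The pigeonhole argument of
Lemma~\ref{lem:finite} is that of \cite[Th.~1.2]{St}, usually attributed to
Logar; versions of it occur in \cite{ACG01,BT,MRen}. Condition (b) in the
proof of Proposition~\ref{prop:face} is modelled on \cite[Prop.~2.3]{St}. The
final check of the axioms is a variant of \cite[Prop.~2.4]{St}.
\end{itemize}

\section{The formal Gr\"obner fan is a polyhedral fan}\label{sec:formal}

Throughout this section $R$ is $\hat O$ or $\hDhat$.

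\begin{theo}\label{theo:formal}
For every homogeneous left ideal $I$ of $R$, the set $\bar\E(I,W)$ is a
rational polyhedral fan.
\end{theo}

\subsection{The echelon form at a generic weight}

Call $w$ \emph{generic} if it lies in the interior of $W$ and its coordinates
are linearly independent over $\mathbb Q$. Generic weights are dense in $W$.
For such a $w$, the elements of $M_d$ have distinct weights (the exponent of
$h$ is determined by $\beta$ and $d$). Since all $u_i<0$, only finitely many
of these weights exceed a given real number.

For $0\ne f\in R_d$, let $\exp_w(f)$ be the exponent of $f$ of largest
weight. It lies in $\Min(f)$ by \eqref{eq:min}. Put
\[
\Exp_w(I)=\{\exp_w(f)\mid f\in I\text{ nonzero and homogeneous}\}.
\]
The sets $\Exp_w(I)$, for $w$ generic, are the \emph{staircases} of $I$.

\begin{lem}\label{lem:echelon}
Let $w$ be generic and $E=\Exp_w(I)$.
\begin{itemize}
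\item[(1)] The set $E$ is stable.
\item[(2)] For each $e\in E_d$ there is a unique $g_e\in I_d$ of the form
\[
g_e=z^e+(\text{terms with exponents outside }E).
\]
In particular $g_e$ depends on $w$ only through $E$. Moreover
$\exp_w(g_e)=e$.
\item[(3)] Each exponent occurs in only finitely many $g_e$. Every sum
$\sum_{e\in E_d}c_eg_e$ with $c_e\in\K$ belongs to $I_d$, and
\[
f=\sum_{e\in E_d}f_e\,g_e\qquad\text{for all }f\in I_d.
\]
\end{itemize}
\end{lem}

\begin{proof}
(1) Left multiplication by $x_i$ or $h$ translates all exponents. For $\pd_i$
we have, with $\varepsilon_i$ the $i$th unit vector,
\[
\pd_i\cdot x^\alpha\pd^\beta h^l=x^\alpha\pd^{\beta+\varepsilon_i}h^l
+\alpha_i\,x^{\alpha-\varepsilon_i}\pd^\beta h^{l+1},
\]
and the second term is lighter than the first by $u_i+v_i>0$. So left
multiplication by any variable adds the exponent of that variable to
$\exp_w(f)$.

(2) By the definition of $E$,
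\begin{equation}\label{eq:zero}
\text{an element of $I_d$ with no exponent in $E$ is zero.}
\end{equation}
This gives uniqueness. For existence, list the elements of $E_d$ of weight at
most $w\cdot e$ by decreasing weight, as a finite or infinite sequence
$e=e_0,e_1,e_2,\dots$ Choose $f^{(j)}\in I_d$ with initial form $z^{e_j}$.
Start from $f^{(0)}$ and, for $j=1,2,\dots$ in turn, subtract the scalar
multiple of $f^{(j)}$ that cancels the coefficient of $z^{e_j}$. Step $j$
changes only terms of weight at most $w\cdot e_j$. It therefore preserves the
coefficients at $e_0,\dots,e_{j-1}$, and each coefficient changes only
finitely often. The limit $g_e$ has the required form and lies in $I_d$ by
(K). Since $\exp_w(g_e)$ belongs to $E$, it equals $e$.

(3) If $m\in\Supp(g_e)$ then $\deg e=\deg m$ and $w\cdot e\ge w\cdot m$, which
leaves finitely many $e$. So the sums make sense, and they lie in $I_d$ by
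(K). Finally, apply \eqref{eq:zero} to $f-\sum f_eg_e$.
\end{proof}

\begin{cor}\label{cor:avoid}
If a set $J$ is strictly contained in a staircase $E$, then some nonzero
homogeneous element of $I$ has no exponent in $J$. In particular, $J$ is not
a staircase.
\end{cor}

\begin{proof}
Take $g_e$ with $e\in E\smallsetminus J$.
\end{proof}

\subsection{A finite covering of the weight space}

\begin{lem}\label{lem:finite}
The ideal $I$ has finitely many staircases.
\end{lem}

\begin{proof}
Suppose not. Among the stable sets contained in infinitely many staircases
(the empty set is one), choose a maximal set $J$. Some staircase contains $J$
strictly, so Corollary~\ref{cor:avoid} gives a nonzero homogeneous $f\in I$
with no exponent in $J$. Every staircase meets the finite set $\Min(f)$.
Hence some $m\in\Min(f)$ belongs to infinitely many of the staircases
containing $J$. These all contain $J\cup(m+M)$, contrary to the maximality
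of $J$.
\end{proof}

To a staircase $E$, with its rows $(g_e)_{e\in E}$, we attach the closed
convex cone
\begin{equation}\label{eq:sigma}
\sigma_E=\{w\in W\mid w\cdot e\ge w\cdot m\ \text{ for all } e\in E,\
m\in\Supp(g_e)\}.
\end{equation}
By Lemma~\ref{lem:echelon}(2), it contains every generic $w$ with
$\Exp_w(I)=E$.

\begin{lem}\label{lem:cover}
The cones $\sigma_E$ cover $W$. Each of them is cut out in $W$ by finitely
many of the inequalities \eqref{eq:sigma}, and so is a rational polyhedral
cone.
\end{lem}

\begin{proof}
The union of the $\sigma_E$ is closed by Lemma~\ref{lem:finite}. It contains
all generic weights, so it is $W$.

Let $P\supset\sigma_E$ be the cone cut out in $W$ by the finitely many
inequalities with $e\in\Min(E)$ and $m\in\Min(g_e)\smallsetminus\{e\}$. These
inequalities, and those of $W$, are strict at a generic weight with staircase
$E$. So the convex set $P$ has nonempty interior, and its generic points are
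dense in it.

Let $w$ be such a point and $e\in\Min(E)$. The exponent $\exp_w(g_e)$ lies in
$\Min(g_e)$, so its weight is at most $w\cdot e$, and it must be $e$. Thus
the stable set $\Exp_w(I)$ contains $\Min(E)$, hence $E$. By
Corollary~\ref{cor:avoid} it equals $E$, so $w\in\sigma_E$. As $\sigma_E$ is
closed, $P=\sigma_E$.
\end{proof}

\subsection{Gr\"obner cones as open faces}

Fix a staircase $E$. From now on the weights need not be generic and may lie
on the boundary of $W$.

\begin{prop}\label{prop:face}
For every $w\in\sigma_E$, the Gr\"obner cone $C_I[w]$ is the open face of
$\sigma_E$ containing $w$.
\end{prop}

We first show that the initial forms of the rows are an echelon form of the
initial ideal.

\begin{lem}\label{lem:initial}
Let $w\in\sigma_E$ and $p\in\gr^w(R)\cap R_d$. Then
\begin{equation}\label{eq:initial}
p\in\ini_w(I_d)\iff p=\sum_{e\in E_d}p_e\,\ini_w(g_e).
\end{equation}
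\end{lem}

\begin{proof}
Since $w\in\sigma_E$, we have $\ord^w(g_e)=w\cdot e$ for all $e\in E$. Let
$f\in I_d$ have order $a$. In the expansion $f=\sum f_eg_e$, only indices
with $w\cdot e\le a$ contribute, because $f_e$ is a coefficient of $f$.
Extracting the terms of weight $a$ gives
\[
\ini_w(f)=\sum_{w\cdot e=a}f_e\,\ini_w(g_e).
\]
Thus initial forms satisfy the equation in \eqref{eq:initial}. By linearity,
so does every element of $\ini_w(I_d)$.

Conversely, let $p$ satisfy the equation. As $p\in\gr^w(R)$, the $e\in E_d$
with $p_e\ne0$ have only finitely many weights. For each such weight $a$, the
sum $\sum_{w\cdot e=a}p_e\ini_w(g_e)$ is the initial form of
$\sum_{w\cdot e=a}p_eg_e\in I_d$. Hence $p\in\ini_w(I_d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:face}]
For $w'\in W$, we show that the following are equivalent:
\begin{itemize}
\item[(a)] $w'\in C_I[w]$;
\item[(b)] $\supp(w')=\supp(w)$, and $\ini_{w'}(g_e)=\ini_w(g_e)$ for all
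$e\in E$;
\item[(c)] $w'$ and $w$ lie in the same open face of $\sigma_E$.
\end{itemize}

The term $z^e$ occurs in $\ini_w(g_e)$, so (b) forces $w'\in\sigma_E$.
Condition (b) therefore says exactly that $w'\in\sigma_E$ and that, among the
inequalities of $W$ and those of \eqref{eq:sigma}, the same ones are
equalities at $w$ and at $w'$. By Lemma~\ref{lem:cover} and (P), this is (c).

If (b) holds, Lemma~\ref{lem:initial} applies to both weights and gives the
same description of $\ini_w(I_d)$ and $\ini_{w'}(I_d)$ for each $d$. This
proves (a).

Assume (a) and let $e\in E_d$. The element $p=\ini_{w'}(g_e)$ lies in
$\ini_w(I_d)$ and has no exponent in $E$ except possibly $e$. By
Lemma~\ref{lem:initial}, $p=p_e\ini_w(g_e)$. Since $p\ne0$, we get $p_e\ne0$.
As $p$ consists of terms of $g_e$, this means $p_e=1$, and (b) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:formal}}

By Lemma~\ref{lem:cover} and Proposition~\ref{prop:face}, the Gr\"obner cones
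are exactly the open faces of the cones $\sigma_E$. So $\bar\E(I,W)$ is the
set of all faces of finitely many rational polyhedral cones. It is finite,
its members are rational polyhedral cones, and axiom~1 holds.

For axiom~2, take $\tau,\tau'\in\bar\E(I,W)$ and a point $w$ in the relative
interior of the nonempty convex set $\tau\cap\tau'$. The open face of $\tau$
containing $w$ is a Gr\"obner cone, so it is $C_I[w]$. The same is true for
$\tau'$. Hence $\overline{C_I[w]}$ is a common face of $\tau$ and $\tau'$. By
the last assertion of (P) it contains $\tau\cap\tau'$, so it equals
$\tau\cap\tau'$. \qed

\section{The analytic and formal Gr\"obner fans coincide}\label{sec:an}

Now let $R$ be $\OO_0$ or $\hDan$, and let $\hat R$ be the corresponding
formal ring over $\C$. The following comparison is obtained in \cite{BT} from
convergent division and Buchberger's criterion. We deduce it from (K), without
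needing to know whether the rows $g_e$ converge.

\begin{theo}\label{theo:an}
Let $I$ be a homogeneous left ideal of $R$ and put $\hat I=\hat RI$. Then
$\E(I,W)=\E(\hat I,W)$. In particular, $\bar\E(I,W)$ is a rational polyhedral
fan.
\end{theo}

\subsection{Comparison of the initial ideals}

Elements of $\hat R$ are finite sums of products $c\,\pd^\beta h^l$ with
$c\in\hat O$ (with $\beta=0$ and $l=0$ for power series). So $\hat I$ is
homogeneous, with $\hat I_d=\hat O\,I_d$. Truncating the factors in $\hat O$
shows that $I_d$ is dense in $\hat I_d$.

\begin{prop}\label{prop:compare}
For all $w\in W$ and all $d$:
\begin{itemize}
\item[(1)] $\ini_w(I_d)=\ini_w(\hat I_d)\cap R_d$;
\item[(2)] $\ini_w(\hat I_d)$ is the closure of $\ini_w(I_d)$ in
$\gr^w(\hat R)\cap\hat R_d$.
\end{itemize}
\end{prop}

Both parts come from one approximation lemma.

\begin{lem}\label{lem:approx}
Let $U\subset M_d$ be closed under increasing the exponent $\alpha$ of $x$.
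Let $f\in\hat I_d$, and suppose that the sum $q$ of the terms of $f$ with
exponents outside $U$ belongs to $R_d$. Then some $f'\in I_d$ has the same
terms as $f$ outside $U$.
\end{lem}

\begin{proof}
The elements of $R_d$ supported in $U$ form an $\OO_0$-submodule $N$. Take a
sequence in $I_d$ tending to $f$ and delete from its members the terms with
exponents in $U$. The new sequence lies in $I_d+N$ and tends to $q\in R_d$.
By (K), $q\in I_d+N$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Clearly $\ini_w(I_d)\subset\ini_w(\hat I_d)\cap R_d$. Moreover
$\ini_w(\hat I_d)$ is closed in $\gr^w(\hat R)\cap\hat R_d$. Indeed $w$ lies
in $\sigma_E$ for some staircase $E$ of $\hat I$, and by
Lemma~\ref{lem:echelon}(3) each coefficient of the equation in
\eqref{eq:initial} involves only finitely many coefficients of $p$.

It remains to show that every $p\in\ini_w(\hat I_d)$ is a limit of elements
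of $\ini_w(I_d)$, and belongs to $\ini_w(I_d)$ if $p\in R_d$. Splitting $p$
into its finitely many components of constant weight, we may assume that
$p=\ini_w(f)$, where $f\in\hat I_d$ has order $a$.

If $p\in R_d$, apply Lemma~\ref{lem:approx} to
$U=\{m\in M_d\mid w\cdot m<a\}$. Here $q=p$, and we obtain $f'\in I_d$ with
$\ini_w(f')=p$.

In general, apply the lemma to
\[
U_r=U\cup\{m\in M_d\mid w\cdot m=a,\ |\alpha|\ge r\}.
\]
Like $U$, this set is closed under increasing $\alpha$, because all
$u_i\le0$. Now $q$ is the finite sum of the terms of $p$ with $|\alpha|<r$,
which is nonzero for large $r$. The resulting $f'\in I_d$ then has order $a$,
and $\ini_w(f')$ agrees with $p$ in all terms with $|\alpha|<r$. These
initial forms tend to $p$ as $r\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:an}}

Let $w,w'\in W$ have the same support, so that
$\gr^w(\hat R)=\gr^{w'}(\hat R)$. If $\ini_w(\hat I)=\ini_{w'}(\hat I)$, then
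$\ini_w(I)=\ini_{w'}(I)$ by Proposition~\ref{prop:compare}(1). The converse
holds by Proposition~\ref{prop:compare}(2). So $I$ and $\hat I$ have the same
Gr\"obner cones, and Theorem~\ref{theo:formal} applies to $\hat I$. This
completes the proof of (A) and (B). \qed

\end{document}
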